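\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\wt}{\widetilde}

\title[Shock formation near simple waves]{Shock formation near simple waves:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson, Chaturvedi, and Graham proved that shock formation by a simple wave of a 1D hyperbolic system is stable, that the perturbed solution is regular in eikonal coordinates, and that the boundary of its maximal development can be classified.
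We give a short proof of their theorem.
One elementary transport estimate treats extremal and intermediate waves, near to and far from the shock, at every order of differentiation.
We also correct one quantifier: for intermediate waves, the parameters must be chosen after the order of regularity.
An explicit $3\times3$ system shows that the statement is false otherwise.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the first singularities of the system
\begin{equation}\label{eq:main}
  \p_t\psi+A(\psi)\p_x\psi=0,\qquad \psi(0,\cdot)=\psi_0\colon\R\to\R^N,\qquad N\ge2.
\end{equation}
A simple wave solves \eqref{eq:main} and is constant along one family of characteristics.
These are then straight lines, and a shock forms when they focus.
We ask what becomes of this picture when the data are perturbed.

\subsection{Motivation}
Anderson, Chaturvedi, and Graham answered this question for waves of arbitrary amplitude in the main theorem of \cite[\S4.2]{ACG}, on which their study of vanishing viscosity \cite{ACG2} rests.
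Their proof separates extremal from intermediate speeds, and in the latter case divides spacetime into two regions with a different linear estimate in each.
It runs bootstrap arguments on all derivatives of the perturbation, in domains bounded by level sets of a nonlocal Lipschitz function.
Our aim is to show that one linear estimate and one first-order continuity argument give all the required bounds.

\subsection{Setup}
We assume throughout:
\begin{enumerate}[label=(H\arabic*)]
\item $A$ is smooth, with real eigenvalues $\lambda_1<\dots<\lambda_N$ and right eigenvectors $r_1,\dots,r_N$.
\item For a fixed index $I$ and a fixed compact set $\cK\subset\R^N$, we have $D\lambda_I\cdot r_I\ne0$ on $\cK$.
\item $\Theta$ is a simple wave of the $I$th family with values in $\cK$ whose first shock forms at time $1$.
\end{enumerate}
The wave is \emph{extremal} if $I\in\{1,N\}$ and \emph{intermediate} otherwise.
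We do not require \eqref{eq:main} to be in conservation form.

\subsection{Main results}
We begin with informal statements.

\begin{theorem}\label{thm:informal}
Suppose $\Theta$ is extremal, or that only short intervals of its characteristics focus at a single point at time $1$.
Under a graphical condition on $\Theta$, data that are $C^1$-close to $\Theta(0,\cdot)$ form a shock near that of $\Theta$.
Slightly beyond the shock time, the maximal development has a Lipschitz boundary whose points can be classified, and the solution obeys $C^k$ bounds in eikonal coordinates.
\end{theorem}

The precise version is Theorem~\ref{thm:SF}.
It contains the theorem of \cite{ACG} as printed, with one exception.
There the admissible length of a focusing interval and the other small parameters are fixed first, and $C^k$ bounds are then asserted for all $k$.
We prove this for extremal waves.
For intermediate waves we choose the parameters after an arbitrary upper bound for $k$, which is also the order followed in the proof in \cite[\S7.1]{ACG}.
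The printed order cannot be recovered:

\begin{theorem}\label{thm:informal2}
For a certain $3\times3$ system of conservation laws, there are intermediate simple waves with arbitrarily short focusing intervals, and arbitrarily small smooth perturbations of them, that have only finite regularity in eikonal coordinates at the shock time.
\end{theorem}

See Proposition~\ref{prop:example}.
We do not revisit the homogeneous expansion that \cite[\S8]{ACG} deduces from the main theorem.

\subsection{Related works}
Splitting $\p_x\psi$ into eigencomponents is due to John \cite{John}, and we derive the resulting equations in the spirit of H\"ormander's treatment by differential forms \cite[Ch.~4]{Hor}.
Detecting a shock through the density of characteristics goes back to Keller and Ting \cite{KT} and was developed by Christodoulou \cite{Chr}.
Regularity in characteristic coordinates is Alinhac's geometric blowup \cite{Ali}.
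Li, Xu, and Yin \cite{LXY} treat a class of large nondegenerate data by modulation.

From \cite{ACG} we take the formulation of the theorem, the unknowns, the use of $u$ as a time variable for extremal waves, the smallness of the coupling across a short interval, and the function $\mu^*$ together with the comparison of nearby characteristics used to study it.
We invoke no result of that paper.
Obtaining a maximal development as a union follows Choquet-Bruhat and Geroch \cite{CBG}.
Eperon, Reall, and Sbierski \cite{ERS} showed that for wave equations this can fail, and that it succeeds when developments have connected intersections; we use their idea.
Unique maximal developments with shocks have since been constructed for a model wave equation \cite{ABSS} and for the Euler equations \cite{ASY}.
Our example uses waves reflected infinitely often in finite time in a system containing the Burgers equation, a mechanism familiar from Jenssen's blowup examples \cite{Jen}.

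\subsection{Organization}
Section~\ref{sec:overview} sketches the argument, Section~\ref{sec:geometry} fixes notation, and Section~\ref{sec:statement} states the theorem.
The equations are derived in Section~\ref{sec:equations} and the transport estimate in Section~\ref{sec:estimate}.
Section~\ref{sec:proof} contains the proof of the theorem, followed by the example.
Appendix~\ref{sec:appendix} records the classical local theory, which is the only PDE result we cite.

\section{Proof overview}\label{sec:overview}

\subsection{One estimate}
Label the $I$-characteristics by their starting point $u$, and call the other families \emph{transversal}.
The transversal waves obey transport equations whose coupling is bounded per unit of $u$.
Their size therefore at most doubles while they cross a short $u$-interval.
For an extremal wave they all cross in the same direction, so the number of doublings is bounded.
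For an intermediate wave they can be reflected back and forth.
However, a $u$-interval that does not focus at a point retains a definite physical width, and crossing it takes a definite time.
Thus the number of doublings is again bounded, and we need not distinguish the vicinity of the shock from the rest of spacetime.

\subsection{Higher regularity}
We commute the transport equations only with the derivative along $I$-characteristics, and read off the other derivatives from the equations.
No smallness or comparison with $\Theta$ is needed at this stage.
Assigning a weight to each derivative makes the bounds linear in the norm of the data.

\subsection{Maximal development}
The estimates are proved in an arbitrary development, one backward characteristic triangle at a time.
We therefore do not have to construct a domain while proving them.
Afterward we take the union of all developments and identify its boundary by local existence.

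\section{Structure and geometry}\label{sec:geometry}

\subsection{Spectral notation}
Choose the $r_j$ smooth and of unit length, with dual left eigenvectors $l^j$.
We write $\lambda,r,l$ for $\lambda_I,r_I,l^I$.
The letter $i$ always denotes a transversal index $i\ne I$.
Vectors indexed by $i$ carry the maximum norm, and all $C^k$ norms are uniform norms.

\subsection{Developments}
\begin{definition}
A (globally hyperbolic) \emph{development} of $\psi_0$ is a $C^1$ solution $\psi$ of \eqref{eq:main} on a relatively open set $\Omega\subset[0,\infty)\times\R$ containing $\{t=0\}$, such that all $N$ backward characteristics from each point of $\Omega$ reach $\{t=0\}$ within $\Omega$.
It is \emph{maximal} if no other development extends it.
\end{definition}

For $p\in\Omega$, the \emph{triangle} $\Delta(p)$ is the compact region between the backward $1$- and $N$-characteristics from $p$, and its \emph{base} is its intersection with $\{t=0\}$.
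By Lemma~\ref{lem:triangle}, $\Delta(p)$ lies in $\Omega$, depends continuously on $p$, and contains the backward characteristics from each of its points.

\subsection{Eikonal coordinates}
Let $X(\cdot,u)$ be the $I$-characteristic from $(0,u)$:
\[
  \p_\tau X=\lambda\big(\psi(\tau,X)\big),\qquad X(0,u)=u,
\]
with maximal interval of existence $[0,\ft(u))$ in $\Omega$.
Then $\mu\coloneqq\p_uX$ is positive, and $(\tau,u)\mapsto(\tau,X)$ is a $C^1$ diffeomorphism from $\wt\Omega\coloneqq\{0\le\tau<\ft(u)\}$ onto $\Omega$.
We use the same names for functions and triangles in both coordinate systems.
Thus $\p_\tau=\p_t+\lambda\p_x$ and $\p_u=\mu\p_x$, and the $i$-characteristics are the graphs
\begin{equation}\label{eq:char}
  \frac{d\tau}{du}=a_i\coloneqq\frac{\mu}{\lambda_i-\lambda}.
\end{equation}
In the $(\tau,u)$ plane, with $\tau$ vertical, a triangle is the region beneath its transversal sides.
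There are two such sides in the intermediate case and one in the extremal case.

The \emph{fundamental unknowns} $\cP$ are $\psi$, $\mu$, and
\[
  \Phi\coloneqq l\,\p_u\psi,\qquad \phi^i\coloneqq l^i\p_x\psi,\qquad z^i\coloneqq l^i\p_\tau\psi=(\lambda-\lambda_i)\phi^i .
\]

\section{Shock formation statement}\label{sec:statement}

\subsection{Simple waves}
Let $\Theta_0\colon\R\to\cK$ be smooth and constant outside a compact set, with $\Theta_0'$ parallel to $r(\Theta_0)$.
Set $m\coloneqq(\lambda\circ\Theta_0)'$ and normalize $\min m=-1$.
The simple wave is given for $\tau<1$ by
\[
  \Theta\big(\tau,\hat X(\tau,u)\big)=\Theta_0(u),\qquad \hat X(\tau,u)\coloneqq u+\tau\lambda(\Theta_0(u)).
\]
Since $\p_u\hat X=1+\tau m$, the characteristics that focus at time $1$ are those labeled by $\{m=-1\}$.

\begin{condition}\label{cond:narrow}
Either $\Theta$ is extremal, or $\{m=-1\}$ contains no interval longer than $2\eta$.
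\end{condition}

This follows from the mild nondegeneracy of \cite[\S4.1]{ACG} with parameters $(\eta,\delta_1,\delta_2)$, which confines all of $\{m=-1\}$ to a single interval of length at most $2\eta$.
We also impose the graphical condition of \cite{ACG}.

\begin{condition}\label{cond:graph}
There are $F\in C^\infty(\R^2)$ and $c>0$ such that $\lambda_1(\Theta)+c\le F\le\lambda_N(\Theta)-c$ on $[0,1)\times\R$.
\end{condition}

\subsection{Formulation}
The \emph{causal past} of an upper boundary point $(\tau,u)$ of $\wt\Omega$ is the closure, in the eikonal plane, of $\bigcup_{\tau'<\tau}\Delta(\tau',u)$.
Constants $c,C>0$, including those implicit in $O(\cdot)$ and $\asymp$, may depend on $A,\Theta,F$, and the orders of regularity.
They never depend on $\psi_0$, $\eps$, or the development.

\begin{theorem}\label{thm:SF}
For every $k_0\ge1$ there is $\eta=\eta(A,\cK,k_0)>0$ with the following property.
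If $\Theta$ satisfies Conditions~\ref{cond:narrow} and~\ref{cond:graph}, there are $\delta,\eps_0>0$ such that whenever $\|\psi_0-\Theta_0\|_{C^1}\le\eps\le\eps_0$:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=3pt]
\item\label{it:time}
There is $t_*=1+O(\eps)$ such that $\psi$ is a bounded $C^1$ solution on $[0,t_*)\times\R$ and $\|\p_x\psi(t)\|_\infty\asymp(t_*-t)^{-1}$.

\item\label{it:MGHD}
All maximal developments have the same part $(\cM_*,\psi)$ in $\{t<t_*+\delta\}$, and $1+|\p_x\psi|\asymp\mu^{-1}$ there.
The future boundary $\cB$ of $\cM_*$ is a Lipschitz graph in smooth bi-Lipschitz coordinates $(t,y)$.
The coordinates and the Lipschitz constant are independent of $\psi_0$.

In eikonal coordinates, $\cM_*$ is the region beneath a continuous graph $\wt\cB$, to which $X,\psi,\mu$ extend continuously.
The map $(\tau,X)$ sends $\wt\cB$ onto $\cB$, and identifies distinct points only within horizontal segments on which $\mu\equiv0$.
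Each point of $\wt\cB$ has exactly one of the following types.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu=0$. If $\psi_0\in C^2$, then $\mu$ is $C^1$ up to $\wt\cB$, and these points divide into preshocks $(\p_u\mu=0)$ and singular points $(\p_u\mu\ne0)$. The latter do not occur for intermediate waves.
\item Cauchy horizon: $\mu>0$, but $\mu$ vanishes somewhere in the causal past. The point is joined to a zero of $\mu$ by an arc of a $1$- or $N$-characteristic lying in $\wt\cB$.
\item Extensible: $\mu>0$ throughout the causal past. Then $\tau=t_*+\delta$, and the development extends across the point.
\end{enumerate}
Correspondingly, $\cB=\cB^{\rm pre}\sqcup\cB^{\rm sing}\sqcup\cB^{\rm Cau}\sqcup\cB^{\rm ext}$, with the first two sets merged if $\psi_0$ is only $C^1$.

\item\label{it:reg}
If $0\le k\le k_0$ and $\psi_0\in C^{k+1}$, then
\[
  \|\cP\|_{C^k_{\tau,u}(\cM_*)}\le C_k\|\psi_0\|_{C^{k+1}} .
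\]
If $\Theta$ is extremal, this holds for every $k\ge0$ with the same $\delta$ and $\eps_0$.
\end{enumerate}
\end{theorem}

The four boundary sets are those defined in \cite[\S7.6]{ACG}.

\section{Renormalized equations}\label{sec:equations}

Put $Y\coloneqq(\psi,\mu,\Phi)$ and $z\coloneqq(z^i)_{i\ne I}$.
Since $\p_\tau\psi=(\lambda-A)\p_x\psi$, we have
\begin{equation}\label{eq:dpsi}
  \p_\tau\psi=\sum_i z^ir_i,\qquad \p_u\psi=\Phi r-\sum_i a_iz^ir_i,\qquad \p_\tau\mu=D\lambda\cdot\p_u\psi .
\end{equation}
The remaining equations express the equality of mixed partial derivatives.
For $1\le j\le N$,
\begin{equation}\label{eq:curl}
  \p_u(l^j\p_\tau\psi)-\p_\tau(l^j\p_u\psi)=(Dl^j\cdot\p_u\psi)\,\p_\tau\psi-(Dl^j\cdot\p_\tau\psi)\,\p_u\psi\eqqcolon\beta^j .
\end{equation}
This holds for every smooth map $\psi$, and hence in distributions for every $C^1$ map.
By \eqref{eq:dpsi}, $\beta^j$ is a smooth function of $(Y,z)$ that vanishes when $z=0$.

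Taking $j=I$ gives $\p_\tau\Phi=-\beta^I$.
Together with \eqref{eq:dpsi}, this is an ODE
\begin{equation}\label{eq:Y}
  \p_\tau Y=G(Y,z)
\end{equation}
with $G$ smooth.
In particular, $b_i\coloneqq\p_\tau a_i$ is a smooth function of $(Y,z)$.
Taking $j=i$ gives
\begin{equation}\label{eq:z}
  D_iz^i=H^i(Y,z),\qquad\text{where } D_i\coloneqq\p_u+a_i\p_\tau\ \text{ and }\ H^i\coloneqq\beta^i-b_iz^i .
\end{equation}

For $f$ merely continuous, $D_if$ means the distribution $\p_uf+\p_\tau(a_if)-b_if$.
If this is a continuous function $g$, then $df/du=g$ along every $i$-characteristic.
Indeed, $a_i$ and $\p_\tau a_i$ are continuous, so the flow of \eqref{eq:char} gives local $C^1$ coordinates whose Jacobian $J>0$ satisfies $\p_uJ=b_iJ$.
In these coordinates the equation reads $\p_u(Jf)=J(g+b_if)$.

The simple wave corresponds to the solution
\[
  \hat Y\coloneqq\big(\Theta_0,\ 1+\tau m,\ l(\Theta_0)\Theta_0'\big),\qquad z=0
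\]
of \eqref{eq:Y}, which is defined and bounded for $0\le\tau\le3/2$.
At $(\hat Y,0)$ we have
\[
  b_i=\frac{m}{\lambda_i-\lambda},\qquad
  \frac{\p H^i}{\p z^j}=(Dl^i\cdot\Theta_0')\,r_j-(Dl^i\cdot r_j)\,\Theta_0'-b_i\delta^i_j .
\]
By (H2), $|\Theta_0'|$ is at most $|m|$ times a constant depending only on $A$ and $\cK$.
Set $\rho(u)\coloneqq1+|m(u)|$.
Since $H(Y,0)=0$, there is $B=B(A,\cK)\ge1$ such that, for small $\sigma>0$ depending on $\Theta$,
\begin{equation}\label{eq:coef}
  |Y-\hat Y|+|z|\le\sigma\quad\Longrightarrow\quad \|D_zH\|\le B\rho,\quad |b_i|\le B\rho,\quad |H|\le B\rho|z| .
\end{equation}
We now fix
\[
  \eta\coloneqq\frac1{14(k_0+1)B}.
\]

\section{The hyperbolic estimate}\label{sec:estimate}

We write $T\coloneqq1+2\delta$, where $\delta\le1/4$.

\begin{lemma}\label{lem:key}
The following holds for all sufficiently small $\sigma,\delta>0$.
Let $\Delta\subset\{t<T\}$ be a triangle on which $|Y-\hat Y|+|z|\le\sigma$.
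Let $0\le j\le k_0$, or let $j\ge0$ be arbitrary if $\Theta$ is extremal.
Suppose $f=(f^i)$ is continuous on $\Delta$ and, for a constant $g\ge0$,
\[
  \Big|\frac{df^i}{du}\Big|\le(j+1)B\rho\,|f|+g\quad\text{along the $i$-characteristics in }\Delta .
\]
Then $\max_\Delta|f|\le C_j\big(\max_{\rm base}|f|+g\big)$.
\end{lemma}

\begin{proof}
All speeds in $\Delta$ are bounded by $C$, so the base, which is the range of $u$ on $\Delta$, has length at most $C$.
We claim that there are a \emph{clock} $s\in\{\tau,u,-u\}$ and a step $h>0$, independent of $\Delta$, such that $s$ increases toward the future along transversal characteristics and
\begin{equation}\label{eq:clock}
  \int_J\rho\,du\le\frac1{2(j+1)B}
\end{equation}
whenever $J$ is the $u$-range of a transversal characteristic arc in $\Delta$ on which $s$ varies by at most $h$.

If $I=1$, take $s=u$, and if $I=N$, take $s=-u$.
Monotonicity follows from \eqref{eq:char}, and \eqref{eq:clock} holds for $h$ small.

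Otherwise take $s=\tau$.
Consider an arc from $(\tau_1,u_1)$ to $(\tau_2,u_2)$ with $|\tau_1-\tau_2|\le h$.
The values of $X$ at its ends differ by at most $Ch$.
Integrating $\p_\tau(X-\hat X)=\lambda(\psi)-\lambda(\Theta_0)$ gives $|X-\hat X|\le C\sigma$ on $\Delta$.
Hence with $\tau'\coloneqq\min(\tau_1,1)$,
\[
  \int_J(1+\tau'm)\,du=|\hat X(\tau',u_2)-\hat X(\tau',u_1)|\le C(h+\delta+\sigma).
\]
Because $m\ge-1$ and $0\le\tau'\le1$, we have $0\le1+m\le(\max\rho)(1+\tau'm)$.
Therefore
\[
  \int_J(1+m)\,du\le C(h+\delta+\sigma).
\]
By Condition~\ref{cond:narrow} and the compact support of $m$, the integrals of $1+m$ over intervals of length $3\eta$ have a lower bound $\kappa>0$.
Choose $h,\delta,\sigma$ so that $C(h+\delta+\sigma)<\min(\kappa,\eta)$.
Then $|J|<3\eta$, and $\rho\le2+(1+m)$ yields $\int_J\rho\le7\eta$.
This proves \eqref{eq:clock}.

For $n\ge-1$, let $E_n$ be the maximum of $|f|$ over the union of the base and $\Delta\cap\{s\le\min_\Delta s+nh\}$.
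From a point of the $n$th set, follow the $i$-characteristic backward until it meets the $(n-1)$st set.
The arc stays in the $n$th set, and $s$ varies on it by at most $h$.
So \eqref{eq:clock} and $B\rho\ge1$ give
\[
  E_n\le E_{n-1}+\tfrac12E_n+\tfrac12g,\qquad\text{that is,}\qquad E_n\le2E_{n-1}+g .
\]
Now $E_{-1}=\max_{\rm base}|f|$, and $\Delta$ is exhausted after at most $C/h+2$ steps.
\end{proof}

\section{Proof of shock formation}\label{sec:proof}

Fix $\sigma$ and $\delta$ so that \eqref{eq:coef} and Lemma~\ref{lem:key} hold.
We shrink $\delta$ once more in Lemma~\ref{lem:greatest}, and we choose $\eps_0$ last.

\subsection{Stability}

\begin{proposition}\label{prop:stab}
In every development contained in $\{t<T\}$,
\begin{equation}\label{eq:stab}
  |Y-\hat Y|+|z|+|X-\hat X|+|\p_\tau\mu-m|\le C\eps,
\end{equation}
and
\begin{equation}\label{eq:mu}
  \mu\ge c\,(\ft(u)-\tau),\qquad 1+|\p_x\psi|\asymp\mu^{-1}.
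\end{equation}
\end{proposition}

\begin{proof}
The function $E(p)\coloneqq\max_{\Delta(p)}(|Y-\hat Y|+|z|)$ is continuous on the connected set $\Omega$, and it is $O(\eps)$ when $t=0$.
Suppose $E(p)\le\sigma$.
By \eqref{eq:z} and \eqref{eq:coef}, Lemma~\ref{lem:key} applies to $z$ with $j=g=0$, so $|z|\le C\eps$ on $\Delta(p)$.
Gr\"onwall's inequality in \eqref{eq:Y} then gives $|Y-\hat Y|\le C\eps$ there.
Thus $E$ omits the interval $(C\eps,\sigma]$, and $E\le C\eps$ everywhere once $C\eps_0<\sigma$.
The other two bounds in \eqref{eq:stab} follow from the equations for $\p_\tau X$ and $\p_\tau\mu$.

For \eqref{eq:mu}, note that $\mu\le C$ and $\p_x\psi=\mu^{-1}\Phi r+O(\eps)$.
If $m(u)\ge-1/2$, then $\mu\ge1/8$ and both claims follow.
If $m(u)<-1/2$, then $|\Phi|\ge c$, which gives the second claim.
In that case $\p_\tau\mu\le-1/4$ and $\mu>0$ on all of $[0,\ft(u))$, which gives the first.
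\end{proof}

\subsection{Eikonal regularity}

\begin{proposition}\label{prop:reg}
The bound in Theorem~\ref{thm:SF}\ref{it:reg} holds in every development contained in $\{t<T\}$.
\end{proposition}

\begin{proof}
Put $W\coloneqq(Y,z)$, so that $\cP$ is a smooth function of $W$.
Since $\|\psi_0\|_{C^1}\ge c$, the case $k=0$ follows from \eqref{eq:stab}.
Let $k\ge1$.
By Proposition~\ref{prop:local}(c), $\psi$ and $X$ are $C^{k+1}$, so $W$ is $C^k$.
With $\Lambda\coloneqq\max\big(1,\|\psi_0\|_{C^{k+1}}^{1/k}\big)$, it suffices to prove
\begin{equation}\label{eq:weight}
  \p^\alpha_{\tau,u}W=O(\Lambda^{|\alpha|})\qquad\text{for }|\alpha|\le k .
\end{equation}

The Landau--Kolmogorov inequality $\|v^{(n)}\|_\infty\le C\|v\|_\infty^{1-n/k}\|v^{(k)}\|_\infty^{n/k}$, applied to $v=\psi_0'$, gives \eqref{eq:weight} at $\tau=0$ for pure $u$-derivatives.
There $|a_i|\ge c$, so \eqref{eq:Y} and \eqref{eq:z} can be solved for $\p_\tau W$ as an affine function of $\p_uW$ with coefficients smooth in $W$.
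Induction on the number of $\tau$-derivatives gives all of \eqref{eq:weight} at $\tau=0$.

Now assume \eqref{eq:weight} for $|\alpha|<j$, where $1\le j\le k$.
For smooth $Q$, the chain rule gives $\p^\alpha Q(W)=O(\Lambda^{|\alpha|})$ if $|\alpha|<j$, and $\p^\alpha Q(W)=DQ\,\p^\alpha W+O(\Lambda^j)$ if $|\alpha|=j$.
We bound the derivatives of order $j$ in four steps.

First, by \eqref{eq:Y}, those derivatives of $Y$ that contain a $\p_\tau$ are $O(\Lambda^{j-1})$.

Second, let $f\coloneqq\p_\tau^jz$.
For $v\in C^1$ we have $D_i\p_\tau v=\p_\tau D_iv-b_i\p_\tau v$ in distributions.
Applying this $j$ times to \eqref{eq:z}, we obtain
\begin{equation}\label{eq:commute}
  D_if^i=\p_\tau^jH^i-\sum_{n=1}^j\binom jn(\p_\tau^{n-1}b_i)\,\p_\tau^{j-n+1}z^i=(D_zH\,f)^i-j\,b_if^i+O(\Lambda^j).
\end{equation}
The middle expression is continuous.
By \eqref{eq:coef}, Lemma~\ref{lem:key} applies on every triangle and yields $f=O(\Lambda^j)$.

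Third, apply $\p_\tau^{j-n}\p_u^{n-1}$ to $\p_uz^i=H^i-a_i\p_\tau z^i$ to find
\[
  \p_\tau^{j-n}\p_u^nz^i=-a_i\,\p_\tau^{j-n+1}\p_u^{n-1}z^i+O(\Lambda^j).
\]
Taking $n=1,\dots,j$ in turn bounds the remaining derivatives of $z$.

Finally, \eqref{eq:Y} now gives $\p_\tau\p_u^jY=D_YG\,\p_u^jY+O(\Lambda^j)$, and Gr\"onwall's inequality bounds $\p_u^jY$.
\end{proof}

\subsection{The maximal development}

\begin{lemma}\label{lem:greatest}
The developments contained in $\{t<T\}$ agree on overlaps, so their union $\cM$ is a development.
In smooth bi-Lipschitz coordinates $(t,y)$ independent of $\psi_0$, we have $\cM=\{0\le t<\Gamma(y)\}$ with $\operatorname{Lip}\Gamma\le C$.
\end{lemma}

\begin{proof}
Since $\Theta$ is constant for large $|x|$, a cutoff lets us assume the same of $F$.
Let $y$ label the integral curves of $\p_t+F\p_x$ by their starting points.
Then $(t,y)$ are smooth bi-Lipschitz coordinates on $[0,2]\times\R$.

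Consider any development $\Omega\subset\{t<T\}$ and put $\tau'=\min(\tau,1)$.
By \eqref{eq:stab}, the point $(\tau,X(\tau,u))$ is within $C(\delta+\eps)$ of $(\tau',\hat X(\tau',u))$, and $\psi$ is within $C\eps$ of $\Theta_0(u)$ there.
So for small $\delta$ and $\eps_0$, Condition~\ref{cond:graph} gives $\lambda_1(\psi)+c\le F\le\lambda_N(\psi)-c$ in $\Omega$.
By Lemma~\ref{lem:triangle}, backward curves from $p\in\Omega$ with $|dy/dt|\le c'$ remain in $\Delta(p)\subset\Omega$, for a uniform $c'>0$.
Hence $\Omega$ is the region beneath a positive $1/c'$-Lipschitz function of $y$.

In particular, any two developments $\Omega_1,\Omega_2$ have connected intersection.
Let $U$ be the set of $p\in\Omega_1\cap\Omega_2$ with $\Delta_1(p)\subset\Omega_2$.
It is open and contains $\{t=0\}$.
For $p\in U$, Proposition~\ref{prop:local}(b) gives $\psi_1=\psi_2$ on $\Delta_1(p)$, so $\Delta_1(p)=\Delta_2(p)$.
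This equality passes to limits, so $U$ is closed in $\Omega_1\cap\Omega_2$ and is the whole intersection.
At least one development exists by Proposition~\ref{prop:local}(a).
\end{proof}

From now on we work in $\cM$, with $\wt\cM=\{0\le\tau<\ft(u)\}$.
The $I$-characteristic labeled $u$ has a limiting endpoint $\pi(u)$ at time $\ft(u)$, and $\pi(u)\notin\cM$.
Define the continuous function
\[
  \mu^*(\tau,u)\coloneqq\min_{\Delta(\tau,u)}\mu\qquad\text{on }\wt\cM .
\]

\begin{lemma}\label{lem:break}
If $\ft(u)<T$, then $\mu^*(\tau,u)\to0$ as $\tau\nearrow\ft(u)$.
Moreover, $\ft$ is continuous.
\end{lemma}

\begin{proof}
The triangles $\Delta(\tau,u)$ increase with $\tau$.
Suppose $\mu$ is bounded below on their union $U$, viewed in the $(t,x)$ plane.
By \eqref{eq:stab} and \eqref{eq:mu}, $|\psi|+|\p_x\psi|\le R$ on $U$ for some $R$.
The compact set $\overline U\setminus\cM$ contains $\pi(u)$; let $q$ be an earliest point of it.

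For $0<t_0<t(q)$, the closure $J$ of the slice $U\cap\{t=t_0\}$ is a compact interval in $\cM$.
So $\psi(t_0,\cdot)$ agrees, on an open interval $J'\supset J$ in $\cM$, with a function on $\R$ whose $C^1$ norm is bounded in terms of $R$ alone.
Take $t_0$ close to $t(q)$.
By Proposition~\ref{prop:local}(a), this function launches a solution $\psi'$ on $[t_0,t_1)\times\R$ with $t(q)<t_1<T$.
Let $V$ be the set of points of this strip whose $\psi'$-triangles, taken down to time $t_0$, have their bases in $J'$.
By Proposition~\ref{prop:local}(b), $\psi'=\psi$ on the part of $U$ in the strip, so the $\psi'$-triangles of those points have their bases in $J$.
By continuity the same is true of $q$, and hence $q\in V$.
But $(\cM\cap\{t<t_0\})\cup V$ is a development, so $q\in\cM$, a contradiction.

For continuity, we first show that
\begin{equation}\label{eq:mustar}
  \ft(u)-\tau\le C\mu^*(\tau,u)\qquad\text{on }\wt\cM .
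\end{equation}
Let $0<d<\ft(u)-\tau$, and compare the backward solutions of \eqref{eq:char} from $(\tau,u)$ and $(\tau+d,u)$.
We have $|\p_\tau a_i|\le C$ between them, and their $u$-ranges have length at most $C$.
By Gr\"onwall's inequality, the second stays at least $cd$ above the first.
Thus every point of $\Delta(\tau,u)$ lies at least $cd$ below the graph of $\ft$, and \eqref{eq:mu} gives \eqref{eq:mustar}.

Now $\ft$ is lower semicontinuous because $\wt\cM$ is open, so it is continuous wherever it equals $T$.
If $\ft(u)<T$, then \eqref{eq:mustar} gives $\limsup_{u'\to u}\ft(u')\le\tau+C\mu^*(\tau,u)$ for each $\tau<\ft(u)$.
The right side tends to $\ft(u)$ as $\tau\nearrow\ft(u)$.
\end{proof}

Because $\ft$ is continuous, any continuous function on $\wt\cM$ with bounded $\tau$-derivative extends continuously to the closure.
This applies to $X$, $Y$, and $a_i$.
If $\psi_0\in C^2$, it also applies to $\p_\tau\mu$ and $\p_u\mu$, by \eqref{eq:Y} and Proposition~\ref{prop:reg} with $k=1$.
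The extended $a_i$ is Lipschitz in $\tau$, so solutions of \eqref{eq:char} in the closure are unique.
The transversal sides of $\Delta(\tau,u)$ converge monotonically to such solutions as $\tau\nearrow\ft(u)$.
The causal past of $(\ft(u),u)$ is the region beneath these limiting sides.

\subsection{Proof of Theorem~\ref{thm:SF}}

\emph{Part \ref{it:time}.}
Along a characteristic with $m=-1$ we have $0<\mu\le1-\tau+C\eps$.
So $t_*\coloneqq\inf\ft\le1+C\eps$, and we may assume $t_*+\delta<T$.
By \eqref{eq:stab}, the zeros of $\mu$ form a compact subset of the graph of $\ft$ on which $\tau\ge1-C\eps$.
By Lemma~\ref{lem:break}, each point of the graph below time $T$ has such a zero in its causal past.
Hence $\mu(t_*,u_0)=0$ for some $u_0$, and $t_*=1+O(\eps)$.
Also $m(u_0)=-1+O(\eps)$, so the shock forms near the focal set of $\Theta$.

For $\tau<t_*$ the map $X(\tau,\cdot)$ is onto $\R$, so $\cM$ contains $[0,t_*)\times\R$.
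There $\psi$ is bounded and $\mu\ge c(t_*-\tau)$, while $\mu(\tau,u_0)\le C(t_*-\tau)$.
The blowup rate follows from \eqref{eq:mu} and $|\Phi(\tau,u_0)|\ge c$.

\smallskip
\emph{Part \ref{it:MGHD}.}
Maximal developments exist by Zorn's lemma.
If $\Omega$ is one, then $\Omega\cap\{t<T\}\subset\cM$ with the same solution.
So $\Omega\cup\cM$ is a development, and $\Omega\cap\{t<T\}=\cM$.
Thus $\cM_*=\cM\cap\{t<t_*+\delta\}$.
Its boundary $\cB$ is the Lipschitz graph of $\min(\Gamma,t_*+\delta)$, and $\wt\cB$ is the graph of $\min(\ft,t_*+\delta)$.
The extended map $(\tau,X)$ is continuous and proper, so it sends $\wt\cB$ onto $\cB$.

Points of $\wt\cB$ in $\wt\cM$ are not identified with any others.
Suppose $\pi(u_1)=\pi(u_2)=p$ with $u_1<u_2$.
The open region between these two characteristics lies in $\cM$: from any of its points, the forward curve $y=\text{const}$ reaches one of the characteristics or $p$, and $\cM$ is the region beneath a graph.
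So every characteristic with label in $[u_1,u_2]$ ends at $p$.
On this interval $\ft$ and $X(\ft,\cdot)$ are constant, whence $\mu\equiv0$ and, if $\psi_0\in C^2$, $\p_u\mu\equiv0$.
In particular, identified points have the same type.

Now let $p\in\wt\cB$.
If $p\in\wt\cM$, then $\tau=t_*+\delta$, $\mu>0$ on $\Delta(p)$, and $\cM$ extends $\cM_*$ across $p$.
This is type (c).
Otherwise $p$ is on the graph of $\ft$ below time $T$, and Lemma~\ref{lem:break} provides a zero $q$ of $\mu$ in its causal past.
So $p$ has type (a) or (b).

In case (b), $q\ne p$ lies on the graph of $\ft$, and therefore on a transversal side of the causal past of $p$.
Backward characteristics from points of $\wt\cM$ stay in $\wt\cM$.
Hence the arc of this side from $q$ to $p$ avoids $\wt\cM$ and lies in $\wt\cB$.

In case (a), suppose $\psi_0\in C^2$ and $\Theta$ is intermediate.
The two sides leave $p$ in opposite $u$-directions.
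The derivative of $\mu$ along them is $\p_u\mu+a_i\p_\tau\mu$, which equals $\p_u\mu(p)$ at $p$ because $a_i(p)=0$.
Since $\mu\ge0=\mu(p)$ on both sides, $\p_u\mu(p)=0$.

\smallskip
\emph{Part \ref{it:reg}} is Proposition~\ref{prop:reg}.\qed

\subsection{A wave of finite regularity}

The order $k_0$ enters the proof only through the term $j\,b_if^i$ in \eqref{eq:commute}.
This term is linear and of top order, and it is missing from the schematic equations in \cite[\S5.4]{ACG}.
We now show that it imposes a real restriction.

\begin{proposition}\label{prop:example}
There is a $3\times3$ system of conservation laws satisfying \textup{(H1)--(H2)} with $I=2$ that has the following property.
For every $\eta>0$ there are an integer $k$ and a simple wave with range $\cK$ that satisfies Condition~\ref{cond:graph} and is mildly nondegenerate with parameter $\eta$ in the sense of \cite{ACG}.
This wave has perturbations in $C_c^\infty$, arbitrarily small in every $C^n$ norm, for which $t_*=1$ and $\p_\tau^k\psi$ is unbounded on $\{t<1\}$.
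\end{proposition}

\begin{proof}
\emph{The system.}
For a smooth function $\alpha(w)$, put $e_+=(\cos\alpha,\sin\alpha)$ and $e_-=(-\sin\alpha,\cos\alpha)$.
Let $S(w)$ be the matrix with $Se_\pm=\pm e_\pm$.
For $\psi=(w,v)\in\R\times\R^2$, consider
\[
  \p_tw+\p_x(w^2/2)=0,\qquad \p_tv+\p_x\big[(w+S(w))v\big]=0 .
\]
The Jacobian is block triangular with eigenvalues $w-1,w,w+1$, and the middle field is genuinely nonlinear.
Solutions $(w,0)$ are simple waves.
We take $\cK=[0,\frac12]\times\{0\}$, so Condition~\ref{cond:graph} holds with $F=0$.

Fix an even, nonnegative, nonzero $\chi\in C_c^\infty((-1,1))$.
For $n\ge1$ let $c_n=4^{-n}$ and $\eta_n=c_n/10$, and set
\[
  \alpha'(w)=\sum_{n\ge1}\kappa_n\,\chi\Big(\frac{w-c_n}{\eta_n}\Big),\qquad 0<\kappa_n\le\eta_n^n .
\]
The intervals $|w-c_n|\le2\eta_n$ are disjoint, and the bound on $\kappa_n$ makes $\alpha$ smooth.

\emph{Choice of $\kappa_n$.}
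Write $b(u)=\kappa_n\chi(u/\eta_n)$ and consider
\begin{equation}\label{eq:prufer}
  \vartheta'=b+\gamma\sin2\vartheta,\qquad\vartheta(-\eta_n)=0 .
\end{equation}
As $b\ge0$, the solution cannot cross $0$ or $\pi/2$ downward.
Take $\kappa_n=\eta_n^n$ for the moment, so that $b\ge b_*>0$ on some interval.
On that interval, $\vartheta$ can remain in $[0,\pi/2]$ for a length at most $\int_0^{\pi/2}(b_*+\gamma\sin2\vartheta)^{-1}d\vartheta$, which tends to $0$ as $\gamma\to\infty$.
So we can fix a large $\gamma=\gamma_n\in\mathbb N+\frac12$ for which $\vartheta(\eta_n)\ge\pi/2$.
For $\kappa_n=0$ we would have $\vartheta\equiv0$.
By continuity, we can choose $\kappa_n\in(0,\eta_n^n]$ so that $\vartheta(\eta_n)=\pi/2$.

Equation \eqref{eq:prufer} governs the Pr\"ufer angle of the solution $(P_+,P_-)=R(\sin\vartheta,\cos\vartheta)$, $R>0$, of
\begin{equation}\label{eq:mode}
  P_+'=\gamma P_++bP_-,\qquad P_-'=-\gamma P_--bP_+,\qquad (P_+,P_-)(-\eta_n)=(0,1).
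\end{equation}
Thus $P_+=0$ for $u\le-\eta_n$ and $P_-=0$ for $u\ge\eta_n$.

\emph{The wave.}
Given $\eta$, fix $n$ with $\eta_n<\eta$.
Choose $w_0\in C_c^\infty(\R)$ with range $[0,\frac12]$ such that $w_0=c_n-u$ for $|u|\le\eta_n$, $w_0'>-1$ elsewhere, and $\eta_n\le|w_0-c_n|\le2\eta_n$ for $\eta_n\le|u|\le3$.
Let $\Theta_0=(w_0,0)$, so $m=w_0'$.
On a closed interval slightly larger than $[-\eta_n,\eta_n]$, and on a neighborhood of it, we have $m\le-3/4$.
Outside that interval, $1+\tau m$ has a positive lower bound until slightly after time $1$.
This is mild nondegeneracy.

\emph{The perturbation.}
We perturb only $v$.
Then $w$, $u$, and $\mu=1+\tau m$ are unchanged, and $v$ solves a linear hyperbolic system with smooth coefficients for $t<1$.
Hence $t_*=1$.
In eikonal coordinates this system is $\p_\tau(\mu v)+\p_u(Sv)=0$.
For $|u|\le3$ we have $\p_u\alpha=-b$, so $v=v_+e_++v_-e_-$ satisfies
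\begin{equation}\label{eq:vpm}
  \p_\tau(\mu v_+)+\p_uv_+=bv_-,\qquad \p_\tau(\mu v_-)-\p_uv_-=bv_+ .
\end{equation}
Take $v_\pm(0,\cdot)=\eps\zeta P_\pm$, where $\zeta\in C_c^\infty((-1,1))$ equals $1$ on $[-\eta_n,\eta_n]$.
The speeds lie in $[-1,\frac32]$ and $0\le X-u\le\frac12$, so $v=0$ for $|u|\ge3$ and $\tau<1$.
For $|u|\ge\eta_n$ the equations \eqref{eq:vpm} decouple.
It follows that $v_+=0$ for $u\le-\eta_n$ and $v_-=0$ for $u\ge\eta_n$.

On $|u|\le\eta_n$, where $\mu=1-\tau$, the function $v$ therefore solves \eqref{eq:vpm} with zero inflow.
This problem has at most one solution for $\tau<1$, by the $L^2$ energy estimate, and \eqref{eq:mode} shows that
\[
  v_\pm(\tau,u)=\eps(1-\tau)^{\gamma-1}P_\pm(u)
\]
is a solution.
Since $\gamma$ is not an integer, $\p_\tau^kv(\tau,0)$ is unbounded as $\tau\nearrow1$ whenever $k>\gamma-1$.
\end{proof}

\begin{remark}
The collapse of an interval of characteristics is the only obstruction.
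Suppose that, for a given solution in Theorem~\ref{thm:SF}, the map $\wt\cB\to\cB$ is injective.
Then $u$ is continuous on $\overline{\cM_*}$, and $\mu\ge1/2$ for large $|u|$.
So transversal arcs of short duration have uniformly short $u$-range, and $\tau$ is a clock in \eqref{eq:clock} for every $j$.
The proof of Proposition~\ref{prop:reg} then gives \ref{it:reg} for all $k$, with constants that depend on the solution.
\end{remark}

\appendix

\section{Causality and local theory}\label{sec:appendix}

\begin{lemma}\label{lem:triangle}
In a development $\Omega$, the triangle $\Delta(p)$ lies in $\Omega$ and depends continuously on $p$ in the Hausdorff metric.
A backward curve that starts in $\Delta(p)$, and satisfies $\lambda_1(\psi)\le dx/dt\le\lambda_N(\psi)$ while in $\Omega$, remains in $\Delta(p)$.
\end{lemma}

\begin{proof}
Let $\gamma_1$ and $\gamma_N$ be the sides of $\Delta(p)$, and fix $t<t(p)$.
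For $t\le t'\le t(p)$, follow the backward $N$-characteristic from $(t',\gamma_1(t'))$ to time $t$.
It stays in $\Omega$, and its endpoint moves continuously from $\gamma_1(t)$ to $\gamma_N(t)$ as $t'$ increases.
So the whole slice of $\Delta(p)$ at time $t$ lies in $\Omega$.
The other claims are continuous dependence and comparison for ODEs with locally Lipschitz right-hand side.
\end{proof}

The following facts are classical; see \cite{Dou,HW} and \cite[Ch.~1]{LY}.

\begin{proposition}\label{prop:local}
Assume \textup{(H1)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $R$ there is $t_R>0$ such that, if $\|\psi_0\|_{C^1}\le R$, then \eqref{eq:main} has a bounded $C^1$ solution on $[0,t_R]\times\R$.
\item Let $\Delta$ be a characteristic triangle of a $C^1$ solution $\psi$, with base on a line $t=t_0$. Any $C^1$ solution on $\Delta$ that agrees with $\psi$ on the base agrees with it on $\Delta$.
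\item If $\psi$ is $C^{k+1}$ on the base of such a triangle, then it is $C^{k+1}$ on the triangle. In particular, developments of $C^{k+1}$ data are $C^{k+1}$.
\end{enumerate}
\end{proposition}

\end{document}
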